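\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.75cm,vmargin=2.25cm]{geometry}
\usepackage{amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cH}{\mathsf{H}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\CM}{\operatorname{CM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
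\newcommand{\add}{\operatorname{add}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Cone}{\operatorname{\mathsf{Cone}}}
\newcommand{\Mon}{\operatorname{\mathsf{Mon}}}
\newcommand{\rig}{\mathrm{rig}}

\title{Universality of Newton--Okounkov bodies for Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rietsch--Williams attach a Newton--Okounkov body to each plabic graph for the
Grassmannian $\Gr(k,n)$. In finite cluster type, this polytope is the convex hull
of the normalised valuations of the cluster variables.

We show that in general these polytopes are universal: up to dilation and lattice
equivalence, every rational polytope is a face of one of them, for a single explicit
sequence of plabic graphs. The face can moreover be chosen disjoint from the closed
convex hull of the normalised valuations of all cluster variables. In particular,
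the cluster variables need not form a Khovanskii basis. The proof rests on a
description of the $g$-vector cone of a plabic cluster by Gale orders, which we
derive in the Grassmannian cluster category from Hall's marriage theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

% ===========================================================
\section{Introduction and main results}
% ===========================================================

\subsection{Background}\label{subsec:background}

Let $G$ be a reduced plabic graph for $\Gr(k,n)$. Its network chart defines a
valuation $\val_G$ on the homogeneous coordinate ring $\CC[\Gr(k,n)]$, and hence a
Newton--Okounkov body $\Delta(G)$. The mirror theorem of Rietsch--Williams \cite{RW}
says that $\Delta(G)$ is the rational polytope cut out by the tropicalised
superpotential. This determines the facets of $\Delta(G)$. The present paper is about
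its vertices and its other faces.

Jensen--King--Su \cite{JKS2} interpreted $\Delta(G)$ in the Grassmannian cluster
category $\CM C$ of \cite{JKS1}, as follows. The face labels of $G$ form a maximal
non-crossing collection $\bS$ of $k$-subsets of $[1,n]$, and every such collection
arises in this way \cite{OPS}. The corresponding rank one modules give a cluster
tilting object
\[
  T=T_\bS=\textstyle\bigoplus_{I\in\bS}M_I .
\]
By \cite[\S3]{JKS2}, each $M\in\CM C$ lies in a short exact sequence
\begin{equation}\label{eq:pres}
  0\longrightarrow T''\stackrel{f}{\longrightarrow}T'
  \stackrel{\pi}{\longrightarrow}M\longrightarrow0,
  \qquad T',T''\in\add T .
\end{equation}
The \emph{$g$-vector} $[T,M]\in\ZZ^\bS$ records the multiplicity of each $M_I$ in
$T'$ minus its multiplicity in $T''$. The $g$-vectors form a monoid $\Mon(\bS)$, which
spans a cone $\Cone(\bS)\subseteq\RR^\bS$. We write $\rk x=\sum_Ix_I$, so that
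$\rk[T,M]$ is the rank of $M$.

By \cite[\S\S5, 10, 14]{JKS2}, there is an isomorphism of lattices which identifies
\begin{equation}\label{eq:NOmon}
  \Mon(\bS)\quad\text{with}\quad
  \{(\deg\psi,\val_G\psi) : \text{$\psi\in\CC[\Gr(k,n)]$ non-zero and homogeneous}\}.
\end{equation}
It takes $\rk$ to the degree, and $[T,M]$ to the value of the cluster character
$\Psi_M$. We use it to make the identification
\[
  \Delta(G)=\{x\in\Cone(\bS):\rk x=1\}.
\]
Inside this polytope lies the closed convex set
\[
  \Delta_\rig(G)=\overline{\operatorname{ConvHull}}\,
  \Bigl\{\frac{[T,M]}{\rk M} : M\neq0,\ \Ext^1(M,M)=0\Bigr\}.
\]
Cluster variables are characters of rigid modules \cite[\S9]{JKS1}, so
$\Delta_\rig(G)$ contains all their normalised valuations.

For the rectangles graph, the vertices of $\Delta(G)$ are the valuations of the
Pl\"ucker coordinates. For two plabic graphs of $\Gr(3,6)$, there is one further
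vertex, which is not integral \cite[\S9]{RW} (see also \cite{BFFHL}). This vertex
still comes from a cluster variable: as observed at the end of \cite[\S14]{JKS2}, in
finite cluster type $\Delta(G)$ is always the convex hull of the normalised valuations
of the cluster variables. One may therefore ask which faces and which denominators
occur in general, and whether $\Delta(G)=\Delta_\rig(G)$ continues to hold. We answer
both questions.

\subsection{Universality}

In Section~\ref{sec:hive}, we write down a maximal non-crossing collection $\bS(k)$
for $\Gr(k,3k)$. Let $G_k$ be a plabic graph with these face labels. Our main result
is the following.

\begin{theorem}\label{thm:main}
Let $P\subseteq\RR^d$ be any $d$-dimensional rational polytope. Then there are
positive integers $D$ and $k_0$ such that, for every $k\geq k_0$, the polytope
$\Delta(G_k)$ has a face $F$ with the following properties.
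\begin{enumerate}
\item There is an affine isomorphism from $\RR^d$ to the affine span of $DF$ which
takes $P$ to $DF$ and is bijective on lattice points.
\item $F$ is disjoint from $\Delta_\rig(G_k)$.
\end{enumerate}
The same holds for some plabic graph of $\Gr(k,n)$, whenever $k\geq k_0$ and
$n-k\geq2k_0$.
\end{theorem}

The toric degeneration of $\Gr(k,n)$ associated to $G$ is
$\operatorname{Proj}\CC[\Mon(\bS)]$ (see \cite{An,RW}). It follows from (1) that every
normal projective toric variety is a torus orbit closure in one of these degenerations.

\subsection{Cluster variables and Khovanskii bases}

Following Kaveh--Manon \cite{KM}, we call a set of homogeneous functions a
\emph{Khovanskii basis} for $G$ if their values generate the monoid \eqref{eq:NOmon}.
The existence of such a basis consisting of cluster variables is, for example, the
hypothesis of the main theorem of \cite{Bo}. The cluster variables do generate
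$\CC[\Gr(k,n)]$ as an algebra. Nevertheless, we have the following.

\begin{theorem}\label{thm:khov}
There is a constant $c>0$ such that, for all sufficiently large $k$,
\begin{enumerate}
\item $\Delta(G_k)$ has a vertex outside $\Delta_\rig(G_k)$, with denominator at
least $2^{c\sqrt k}$;
\item $\Delta_\rig(G_k)$ has strictly smaller volume than $\Delta(G_k)$;
\item every Khovanskii basis for $G_k$ has an element of degree at least
$2^{c\sqrt k}$, no positive power of which has the same value as a product of cluster
variables.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}

In Section~\ref{sec:gvec}, we show that, for any $\bS$, the $g$-vectors are the integer
vectors with non-negative sum on each upper set in $n$ explicit posets
(Theorem~\ref{thm:hall}). These are the inequalities of \cite[\S15]{JKS2}, where they
are obtained by mutation and a categorical proof is asked for. We give such a proof
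for plabic clusters. The same method yields a piecewise quadratic inequality satisfied by the
$g$-vectors of rigid modules (Proposition~\ref{prop:quad}).

In Section~\ref{sec:hive}, we find a face of $\Cone(\bS(k))$ consisting of the
functions on a triangular grid with non-negative partial sums along three families
of lines. In Section~\ref{sec:zigzag}, we use two of the families to carry variables
along zigzag paths, and the third to impose linear equations on them. Imposing one
equation three times creates cycles that violate the quadratic inequality. The two
theorems are deduced in Section~\ref{sec:proofs}.

\subsection{Related work and scope}

Cones of partial sums on a triangular grid were obtained as $g$-vector cones for
triples of flags by Fei \cite{Fei}, who related them to the hives of Knutson--Tao
\cite{KT} (see also \cite{Ma}). Unbounded denominators are known for
Gelfand--Tsetlin polytopes of fixed weight \cite{DM} and for hives with fixed boundary
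\cite{Ka}. Those results concern slices of a cone by many affine conditions, whereas
the vertices of $\Delta(G)$ correspond to rays of the cone itself. The idea of encoding
arbitrary linear systems by line sums in three directions is close to that of
De~Loera--Onn \cite{DO} for transportation polytopes. Our results are consistent with
the theorem of \cite{BCMN} that $\Delta(G)$ is the \emph{broken line} convex hull of
the valuations of the Pl\"ucker coordinates, and they show how far that hull can be
from an ordinary one.

We do not address the question of whether every rigid module is reachable by mutation;
the results hold for all rigid modules, reachable or not. We also do not determine the
smallest Grassmannian with $\Delta(G)\neq\Delta_\rig(G)$.

\subsection{Notation and conventions}

We follow \cite{JKS2}. Let $0<k<n$, $R=\CC[[t]]$ and $K=R[t^{-1}]$. The $R$-algebra
$C=C(k,n)$ has vertices $i\in\ZZ_n$, arrows $x_i\colon i-1\to i$ and
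$y_i\colon i\to i-1$, and relations $xy=t=yx$ and $x^k=y^{n-k}$. The objects of $\CM C$
are the $C$-modules that are free of finite rank over $R$. The module $M_I$ has $R$ at
every vertex, and $(x_i,y_i)$ acts on it as $(1,t)$ if $i\in I$ and as $(t,1)$
otherwise.

Two $k$-sets $I,J$ are \emph{non-crossing} if $I\smallsetminus J$ and
$J\smallsetminus I$ lie in disjoint cyclic intervals. A non-crossing collection is
maximal if and only if it has $k(n-k)+1$ elements \cite{OPS}. For $x\in\RR^\bS$, we
write $x_I^\pm=\max(\pm x_I,0)$ and $x(U)=\sum_{I\in U}x_I$.

% ===========================================================
\section{$g$-vectors for plabic clusters}\label{sec:gvec}
% ===========================================================

In this section, $\bS$ is any maximal non-crossing collection and $T=T_\bS$.

\subsection{Rank one modules and socles}

It follows from the definition of $M_I$ that $\Hom(M_I,M_J)$ is a free $R$-module of
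rank one. It has a generator $\phi_{JI}$ which acts at vertex $i$ by $t^{\alpha_i}$,
where
\begin{equation}\label{eq:alpha}
  \alpha_i-\alpha_{i-1}=|I\cap\{i\}|-|J\cap\{i\}|
  \quad\text{and}\quad \min_i\alpha_i=0 .
\end{equation}
We write $I\leq_jJ$ when $\alpha_j=0$, that is, when
\begin{equation}\label{eq:gale}
  |I\cap[j+1,j+l]|\geq|J\cap[j+1,j+l]|\quad\text{for $1\leq l\leq n$}.
\end{equation}
This is the Gale order for the cyclic shift of $[1,n]$ that starts at $j+1$.

For $j\in\ZZ_n$, define a $\CC$-linear functor on $\CM C$ by
\[
  \sigma_j(M)=\{v\in e_j(M\otimes_RK/R) : x_{j+1}v=0=y_jv\}.
\]
Note that $t$ annihilates $\sigma_j(M)$. Let
\[
  \bS_j=\{I\in\bS : j\in I,\ j+1\notin I\},
\]
regarded as a poset under $\leq_j$.

\begin{lemma}\label{lem:sigma}
For $I\in\bS$, the space $\sigma_j(M_I)$ has dimension $1$ if $I\in\bS_j$ and is zero
otherwise. For $I,J\in\bS_j$, we have $\sigma_j(\phi_{JI})\neq0$ if and only if
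$I\leq_jJ$.
\end{lemma}

\begin{proof}
The elements of $K/R$ annihilated by $t$ are the multiples of $t^{-1}$. At vertex $j$,
the element $t^{-1}$ is killed by $x_{j+1}$ precisely when $j+1\notin I$, and by $y_j$
precisely when $j\in I$. Its image under $\phi_{JI}$ is $t^{\alpha_j-1}$.
\end{proof}

We call a map in $\CM C$ an \emph{inflation} if it is injective and its cokernel is
in $\CM C$.

\begin{lemma}\label{lem:inflation}
A map $f\colon X\to Y$ in $\CM C$ is an inflation if and only if $\sigma_j(f)$ is
injective for every $j$.
\end{lemma}

\begin{proof}
By Smith normal form over $R$, the map $f$ is an inflation if and only if
$f\otimes_RK/R$ is injective. This implies that each $\sigma_j(f)$ is injective.

Conversely, suppose that $v\neq0$ lies in the kernel of $f\otimes_RK/R$. The relations
in $C$ imply that each path of length $n$ is a multiple of $t$, so all sufficiently long
paths kill $v$. Let $p$ be a path of maximal length with $pv\neq0$, and let $j$ be its
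end point. Then $pv$ is a non-zero element of the kernel of $\sigma_j(f)$.
\end{proof}

\subsection{The inequalities}

For $x\in\ZZ^\bS$, set $T^\pm(x)=\bigoplus_IM_I^{\,x_I^\pm}$.

\begin{theorem}\label{thm:hall}
For $x\in\ZZ^\bS$, the following are equivalent.
\begin{enumerate}
\item $x\in\Mon(\bS)$.
\item $x(U)\geq0$, for every $j\in\ZZ_n$ and every upper set $U$ of $\bS_j$.
\item There is an inflation $T^-(x)\to T^+(x)$.
\end{enumerate}
Hence $\Cone(\bS)$ is defined by the inequalities in (2), and $\Mon(\bS)$ is its set of
lattice points.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $x=[T,M]$ and take $f$ as in \eqref{eq:pres}. By
Lemma~\ref{lem:sigma}, $\sigma_j(f)$ maps the part of $\sigma_j(T'')$ coming from
summands labelled by $U$ into the corresponding part of $\sigma_j(T')$. It is injective,
by Lemma~\ref{lem:inflation}. Comparing dimensions gives $x(U)\geq0$.

(2)$\Rightarrow$(3). Fix $j$ and consider the indecomposable summands of $T^-(x)$ and
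of $T^+(x)$ whose labels are in $\bS_j$. Join a summand $M_I$ of the former to a summand
$M_J$ of the latter when $I\leq_jJ$. Let $A$ be a set of such summands of $T^-(x)$, and
let $U$ be the upper set generated by their labels. Then $A$ has exactly $x^+(U)$
neighbours, and
\[
  x^+(U)\geq x^-(U)\geq|A| .
\]
By Hall's marriage theorem, there is a matching that covers all these summands of
$T^-(x)$. The sum of the maps $\phi_{JI}$ along the matching is a map
$f_j\colon T^-(x)\to T^+(x)$ for which $\sigma_j(f_j)$ is injective.

Thus, on the $\CC$-span of $f_1,\dots,f_n$, the injectivity of each $\sigma_j(f)$ is a
non-empty Zariski open condition. A general element of this span is therefore an
inflation, by Lemma~\ref{lem:inflation}.

(3)$\Rightarrow$(1). The cokernel of such an inflation has $g$-vector $x$.
\end{proof}

\subsection{Rigid modules}

For a subset $L\subseteq\ZZ_n$ and $I,J\in\bS$, let $c_L(I,J)=1$ if there is some
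$j\in L$ with $I,J\in\bS_j$ and $I\leq_jJ$, and let $c_L(I,J)=0$ otherwise. Define
\begin{equation}\label{eq:q}
  q_L(x)=\sum_{I,J\in\bS}c_L(I,J)\bigl(x_I^+x_J^++x_I^-x_J^--x_I^-x_J^+\bigr).
\end{equation}
This is a continuous function on $\RR^\bS$, positively homogeneous of degree two. The
first half of the next proof is a standard argument (cf.~\cite[\S2]{DK}).

\begin{proposition}\label{prop:quad}
If $M$ is rigid, then $q_L([T,M])\geq0$, for all $L\subseteq\ZZ_n$.
\end{proposition}

\begin{proof}
Take a sequence \eqref{eq:pres}. After splitting off isomorphisms, we can suppose that
$f$ is in the radical of $\add T$. Consider any map $g\colon T''\to T'$. Since
$\Ext^1(M,M)=0$, the map $\pi g$ extends along $f$ to a map $T'\to M$. Since
$\Ext^1(T',T'')=0$, this extension has the form $\pi\psi$ with $\psi\in\End T'$. Then
$\pi(g-\psi f)=0$, so $g-\psi f$ factors through $f$. Thus
\begin{equation}\label{eq:dense}
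  \Hom(T'',T')=(\End T')f+f(\End T'').
\end{equation}
In particular, every map $T''\to T'$ is radical. Hence $T'$ and $T''$ have no common
summand, and so $T'=T^+(x)$ and $T''=T^-(x)$, for $x=[T,M]$.

Now apply the functor $\sigma=\bigoplus_{j\in L}\sigma_j$ to \eqref{eq:dense}. The
images of the three spaces of maps satisfy
\[
  \dim\sigma\Hom(T'',T')\leq\dim\sigma\End T'+\dim\sigma\End T''.
\]
The image of $\Hom(M_I,M_J)$ is spanned by $\sigma(\phi_{JI})$, so it has dimension
$c_L(I,J)$, by Lemma~\ref{lem:sigma}. The inequality above therefore says that
$q_L(x)\geq0$.
\end{proof}

\begin{corollary}\label{cor:disjoint}
Let $F$ be a face of $\Delta(G)$ on which some $q_L$ is strictly negative. Then $F$ is
disjoint from $\Delta_\rig(G)$.
\end{corollary}

\begin{proof}
The set $Z=\{x\in\Delta(G):q_L(x)\geq0\}$ is compact, so its convex hull is closed. This
hull contains $\Delta_\rig(G)$, by Proposition~\ref{prop:quad}. As $F$ is a face, any
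point of $F$ in the convex hull of $Z$ is a convex combination of points of $Z\cap F$.
But $Z\cap F$ is empty.
\end{proof}

\subsection{Enlarging the Grassmannian}

\begin{lemma}\label{lem:enlarge}
For each of $\Gr(k,n+1)$ and $\Gr(k+1,n+1)$, there is a maximal non-crossing collection
$\bS'$ and an injection $\bS\to\bS'$, which identifies $\Cone(\bS)$ with a face of
$\Cone(\bS')$. For $L\subseteq[1,n-1]$, the function $q_L$ for $\bS'$ restricts to the
one for $\bS$.
\end{lemma}

\begin{proof}
In the first case, keep the labels in $\bS$ and add the $k$ cyclic $k$-intervals that
contain $n+1$. In the second case, replace each $I\in\bS$ by $I\cup\{n+1\}$ and add the
$n-k$ cyclic $(k+1)$-intervals that do not contain $n+1$. A cyclic interval crosses
nothing, so the resulting collection $\bS'$ is non-crossing. It has the right size to
be maximal.

The cyclic interval ending at $j$ is the greatest element of $\bS'_j$, so its coordinate
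is non-negative on $\Cone(\bS')$. Hence $\Cone(\bS')\cap\RR^\bS$ is a face. For
$I,J\in\bS$, the exponents \eqref{eq:alpha} are the same for both algebras, except that
$\alpha_n$ is repeated at the new vertex. Therefore, for $x\in\ZZ^\bS$, the maps
$T^-(x)\to T^+(x)$ are the same for both algebras, and so are the inflations. By
Theorem~\ref{thm:hall}, this face is $\Cone(\bS)$. Finally, for $1\leq j<n$, the poset
$\bS'_j$ restricts to $\bS_j$, which gives the last assertion.
\end{proof}

% ===========================================================
\section{The hive cluster}\label{sec:hive}
% ===========================================================

From now on, let $n=3k$. We divide $[1,n]$ into three consecutive \emph{blocks} of
length $k$, and let $\rho$ be the rotation $i\mapsto i+k$.

\subsection{A maximal non-crossing collection}

\begin{definition}
The collection $\bS(k)$ consists of the \emph{hive labels}
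\[
  H(a,b,c)=[1,a]\cup[k+1,k+b]\cup[2k+1,2k+c],
  \qquad a,b,c\geq0,\quad a+b+c=k,
\]
together with the \emph{outer labels}
\[
  O(a,s)=[1,a]\cup[2k+s+1,\,3k+s-a],\qquad 1\leq s\leq a\leq k-1,
\]
and the images of the latter under $\rho$ and $\rho^2$.
\end{definition}

The minors with hive labels are the Fock--Goncharov coordinates \cite{FG} of the three
flags given by the blocks. Note that $\rho H(a,b,c)=H(c,a,b)$, so $\bS(k)$ is invariant
under $\rho$.

\begin{lemma}\label{lem:maxnc}
The collection $\bS(k)$ is a maximal non-crossing collection.
\end{lemma}

\begin{proof}
Each label meets each block in an interval, possibly empty. For a hive label, all three
intervals are initial segments of their blocks, while for an outer label exactly one is
not. The labels are therefore distinct, and their number is
\[
  \tbinom{k+2}{2}+3\tbinom k2=2k^2+1=k(n-k)+1 .
\]

Given labels $I,J$, mark the elements of $I\smallsetminus J$ by $+$ and those of
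$J\smallsetminus I$ by $-$. We must show that the sign changes at most twice around the
circle. Within one block it changes at most once. If $I$ meets the block in an initial
segment, then every $+$ in the block precedes every $-$. If $J$ does so as well, then
the sign is constant on the block. Up to rotating and swapping $I$ with $J$, there are
four cases.
\begin{itemize}
\item[(a)] Both are hive labels. The sign is constant on each of the three blocks.
\item[(b)] Both have the form $O(a,s)$. The sign is constant on the first block, the
second block is unmarked, and the third contains at most two runs of equal signs.
\item[(c)] $I$ is a hive label and $J=O(a,s)$. Along the second and third blocks we read
a run of $+$ followed by a run of $-$. The sign is constant on the first block.
\item[(d)] $I=O(a,s)$ and $J=\rho O(a',s')$. Along the third, first and second blocks, in
this order, we read a run of $+$ followed by a run of $-$.
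\end{itemize}
Here runs may be empty. In each case there are at most three runs, and hence at most two
cyclic sign changes.
\end{proof}

\subsection{The cone of partial sums}

Let
\[
  \Theta=\{(a,b,c)\in\ZZ^3 : a,b,c\geq1,\ a+b+c=k\},
\]
which we regard as a subset of $\bS(k)$ via the hive labels, and set
\[
  u_1=(0,1,-1),\qquad u_2=(-1,0,1),\qquad u_3=(1,-1,0).
\]
For $\nu=1,2,3$, a \emph{$\nu$-line} is a level set in $\Theta$ of the $\nu$th
coordinate, traversed in the direction $u_\nu$. For $x\in\RR^\Theta$, extended by zero
outside $\Theta$, define the partial sums
\[
  s_\nu(x,p)=\sum_{l\geq0}x(p-lu_\nu).
\]

\begin{lemma}\label{lem:lines}
For $1\leq a\leq k$, the hive labels in $\bS(k)_a$ form the chain
\[
  H(a,0,k-a)>_aH(a,1,k-a-1)>_a\dots>_aH(a,k-a,0).
\]
Consequently, each $\nu$-line is $\Theta\cap\bS(k)_j$ for some $j\in[1,n-1]$, and it is
traversed in decreasing order for $\leq_j$.
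\end{lemma}

\begin{proof}
A hive label contains $a$, but not $a+1$, precisely when its first index is $a$. Reading
from $a+1$, we pass from one term of the chain to the next by moving an element of the
third block to an earlier position, in the second block. So the order follows from
\eqref{eq:gale}. The last assertion is then clear for $\nu=1$, and follows for $\nu=2,3$
by applying $\rho$.
\end{proof}

\begin{proposition}\label{prop:hive}
The cone
\[
  \cH_k=\{x\in\RR^\Theta : s_\nu(x,p)\geq0\text{ for all $p\in\Theta$ and $\nu=1,2,3$}\}
\]
is a face of $\Cone(\bS(k))$.
\end{proposition}

\begin{proof}
Suppose that $J\in\bS(k)_a$ and $O(a,s)\leq_aJ$. By \eqref{eq:gale}, the set $J$ is
disjoint from $[a+1,2k+s]$. Since $a<k$, it must meet the third block, and it does so in
an interval that is not initial. Hence $J=O(a,s')$, for some $s'\geq s$. Thus
\[
  U(a,s)=\{O(a,s'):s\leq s'\leq a\}
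\]
is an upper set of $\bS(k)_a$. By Theorem~\ref{thm:hall}, the equations $x(U(a,s))=0$,
together with their rotations, define a face of $\Cone(\bS(k))$. These equations say
exactly that $x$ vanishes on all outer labels.

The upper sets of a subposet are the intersections of the subposet with upper sets of
the whole poset. So, by Lemma~\ref{lem:lines}, the inequalities defining this face are
\[
  \sum_{b'=0}^{b}x_{H(a,b',k-a-b')}\geq0,
  \qquad1\leq a\leq k,\quad0\leq b\leq k-a,
\]
and their rotations. Those with $b=0$ say that $x$ is non-negative on each hive label
outside $\Theta$. Making all of these into equalities leaves the face $\cH_k$.
\end{proof}

% ===========================================================
\section{Zigzags and faces}\label{sec:zigzag}
% ===========================================================

\subsection{Admissible matrices}

\begin{definition}\label{def:adm}
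An $m\times e$ matrix $E$ with entries in $\{0,\pm1\}$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] the non-zero entries of each column alternate in sign, starting and ending
with $+1$ (so that no column is zero);
\item[(A2)] each entry $-1$ is the last non-zero entry in its row.
\end{itemize}
A row is \emph{closed} if it contains an entry $-1$. We define
\[
  \cK(E)=\{z\in\RR_{\geq0}^e : (Ez)_r=0\text{ for every closed row $r$}\}.
\]
We say that $E$ is \emph{braced} if there are columns $i<i'$ and three rows whose only
non-zero entries are $+1$ in column $i$ and $-1$ in column $i'$, and furthermore $z_i>0$
for all non-zero $z\in\cK(E)$.
\end{definition}

\begin{lemma}\label{lem:encode}
Let $\cK\subseteq\RR^d$ be a pointed rational polyhedral cone of dimension $d\geq1$, and
let $h$ be an integral linear function that is positive on $\cK\smallsetminus0$. Then, for
some positive integer $D$, there is a braced admissible matrix $E$ and a linear
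isomorphism $\cK\to\cK(E)$, bijective on lattice points, under which $\sum_iz_i=Dh$.
\end{lemma}

\begin{proof}
Choose non-zero generators $z_1,\dots,z_l$ of the monoid of integral linear functions
that are non-negative on $\cK$. As $\cK$ is pointed, they generate the dual lattice.
They therefore identify $\cK$, and its lattice points, with the non-negative solutions in
$\RR^l$, and in $\ZZ^l$, of a homogeneous system of integral linear equations. Each $z_i$
is positive in the interior of $\cK$, so every non-trivial equation has coefficients of
both signs.

Call an equation \emph{triangular} if it has the form
\[
  z_j=\textstyle\sum_{i\in A}z_i,\qquad\emptyset\neq A\subseteq[1,j-1].
\]
Adding a new last variable, defined by a triangular equation, changes neither the cone
nor its lattice. By adding enough copies of $z_1,\dots,z_l$, we can write each original
equation as $\sum_{i\in A}z_i=\sum_{i\in A'}z_i$, for sets $A,A'$ of indices. We replace
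this by two triangular equations, which equate both sides to one new variable. Finally,
we add variables $w$ and $w'$, with the equation $w=z_1+\dots+z_l$ and three copies of the
equation $w'=w$. Write each triangular equation as $\sum_{i\in A}z_i-z_j=0$. Then the
matrix of the system satisfies (A2) and the condition for being braced.

These two properties, as well as the cone and its lattice, are preserved by the following
operations on a column $i$, performed at any position in that column.
\begin{itemize}
\item[($+$)] Insert a row whose only non-zero entry is $+1$ in column $i$.
\item[($-$)] Add a new first column, and insert a row whose only non-zero entries are
$+1$ in the new column and $-1$ in column $i$.
\end{itemize}
Indeed, the first operation imposes no equation, while the second just adds a copy of
$z_i$, whose column has a single non-zero entry $+1$. Using these operations to insert
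signs where needed, we can arrange that (A1) holds.

At this point, the sum of all the variables is some integral linear function $h'$ on
$\cK$. For large $D$, the function $Dh-h'$ is non-negative on $\cK$, so it equals
$\sum_{i\leq l}n_iz_i$, with $n_i\in\NN$. Applying ($-$) and then ($+$) at the bottom of
the column of $z_i$ preserves (A1) and adds $z_i$ to $h'$. Doing this $n_i$ times, for
each $i$, completes the proof.
\end{proof}

\subsection{The face of an admissible matrix}

Let $E$ be an admissible $m\times e$ matrix and suppose that $k>2me$. We assign a point of
$\Theta$ to each non-zero entry of $E$, in such a way that row $r$ lies on the $1$-line
$a=m+1-r$.

Fix a column $i$. Let its non-zero entries be in rows $r_1<\dots<r_{2l+1}$, and put
$B_i=2m(i-1)+1$. Let $p_1$ be the point with $a=m+1-r_1$, $b=B_i$ and $c=k-a-b$, and set
\[
  p_{h+1}=\begin{cases}
    p_h+(r_{h+1}-r_h)\,u_2&\text{if $h$ is odd},\\
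    p_h-(r_{h+1}-r_h)\,u_3&\text{if $h$ is even}.
  \end{cases}
\]
Then the coordinates of $p_h$ satisfy
\begin{equation}\label{eq:bounds}
  a=m+1-r_h,\qquad B_i\leq b\leq B_i+m-1,\qquad B_i+1\leq a+b\leq B_i+m .
\end{equation}
As $k>2me$, it follows that $p_h\in\Theta$. We call the $p_h$ the \emph{marked points} of
column $i$. Such a point is \emph{positive} if $h$ is odd and \emph{negative} if $h$ is
even, in agreement with the sign of the entry of $E$. By \eqref{eq:bounds}, the marked
points of different columns are distinct. So we have an injective linear map
\[
  \Phi\colon\RR^e\to\RR^\Theta,
\]
where $\Phi(z)$ is $z_i$ at the positive marked points of column $i$, is $-z_i$ at its
negative marked points, and is zero at unmarked points. Clearly $\Phi(z)$ is integral if
and only if $z$ is. Furthermore, by (A1),
\begin{equation}\label{eq:rank}
  \rk\Phi(z)=\textstyle\sum_iz_i .
\end{equation}

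From each positive marked point $p_h$, we draw two \emph{segments}, which include their
end points. The $2$-segment runs in direction $u_2$ from $p_h$ to $p_{h+1}$, and the
$3$-segment runs in direction $u_3$ from $p_h$ to $p_{h-1}$. When $p_{h+1}$ or $p_{h-1}$
does not exist, the segment continues to the end of its line.

\begin{lemma}\label{lem:segments}
The segments have the following properties.
\begin{enumerate}
\item For $\nu=2,3$, distinct $\nu$-segments lie on distinct $\nu$-lines. The only marked
points on the line of a segment are the one or two that define it.
\item A point of $\Theta$ with $a\leq m$ that lies on both a $2$-segment and a
$3$-segment is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Within a column, $b$ strictly increases from each $2$-segment to the next, and $c$
strictly increases from each $3$-segment to the next. By \eqref{eq:bounds}, different
columns use disjoint ranges of $b$, and disjoint ranges of $c=k-a-b$. This proves the
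first assertion. The second follows, because each marked point is a defining end point of
one $2$-segment and one $3$-segment.

(2) Suppose that the $2$-segment belongs to column $i$ and the $3$-segment to column $i'$.
Since $b$ is constant on the former and $a+b$ is constant on the latter,
\eqref{eq:bounds} gives
\[
  B_{i'}-B_i+2-m\leq a\leq B_{i'}-B_i+m .
\]
As $1\leq a\leq m$, this forces $i=i'$. The segments of one column form a zigzag path,
along which $a$ is strictly monotone. Hence two of them can meet only at a marked point.
\end{proof}

\begin{proposition}\label{prop:face}
The cone $\Phi(\cK(E))$ is a face of $\cH_k$.
\end{proposition}

\begin{proof}
Let $\mathsf F$ be the face of $\cH_k$ defined by the following equations.
\begin{itemize}
\item[(a)] For $\nu=2,3$, we have $s_\nu(x,p)=0$ whenever $p$ lies on no $\nu$-segment,
or $p$ is a negative marked point.
\item[(b)] We have $s_1(x,p)=0$ whenever $p$ has $a>m$, or $p$ is the last point on the
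$1$-line of a closed row.
\end{itemize}
We will show that $\mathsf F=\Phi(\cK(E))$.

Let $z\in\cK(E)$ and $x=\Phi(z)$. By Lemma~\ref{lem:segments}(1), for $\nu=2,3$, the
function $s_\nu(x,-)$ equals $z_i\geq0$ along each $\nu$-segment of column $i$, except at
its negative end point, and vanishes everywhere else. On the $1$-line of row $r$, the
marked points occur in the order of their columns, by \eqref{eq:bounds}. So the values of
$s_1(x,-)$ on this line are the partial sums of $\sum_iE_{ri}z_i$. By (A2), these are
non-negative, and the last one is zero if the row is closed. The $1$-lines with $a>m$
contain no marked points. Thus $x\in\mathsf F$.

Conversely, let $x\in\mathsf F$, and observe that
\[
  x(p)=s_\nu(x,p)-s_\nu(x,p-u_\nu),
\]
where the last term is zero if $p-u_\nu\notin\Theta$. By (b), $x$ vanishes where $a>m$. If
$p$ lies on no $\nu$-segment, then $p-u_\nu$ is outside $\Theta$, or lies on no
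$\nu$-segment, or is a negative marked point. So $x(p)=0$, by (a). Therefore, by
Lemma~\ref{lem:segments}(2), $x$ is supported on the marked points.

Now (a), applied at the negative marked points, says that $x(p_h)+x(p_{h+1})=0$ for
consecutive marked points of each column. Hence $x=\Phi(z)$, for some $z\in\RR^e$. If
$p_1$ is the first marked point of column $i$, then $z_i=s_3(x,p_1)\geq0$. Finally, (b)
gives $(Ez)_r=0$ for each closed row $r$, so $z\in\cK(E)$, as required.
\end{proof}

\begin{example}
Let $E$ have rows $(0,1)$, $(1,-1)$, $(0,1)$. Then $\cK(E)$ is the ray $z_1=z_2\geq0$. The
primitive vector on $\Phi(\cK(E))$ has three entries $+1$ and one entry $-1$, so it has
rank $2$. It gives a vertex of $\Delta(G_k)$ with denominator $2$.
\end{example}

\begin{proposition}\label{prop:braced}
If $E$ is braced, then there is some $L\subseteq[1,n-1]$ such that $q_L$ is strictly
negative on $\Phi(\cK(E))\smallsetminus0$.
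\end{proposition}

\begin{proof}
Let $i<i'$ be the columns in Definition~\ref{def:adm}. Form a graph $\Gamma$ whose
vertices are the marked points of these two columns. Join consecutive points of each
column, and also join the two marked points in each of the three distinguished rows. Thus
$\Gamma$ consists of two paths and three further edges. If it has $V$ vertices, then it
has $V+1$ edges.

Each edge lies along a $\nu$-line that contains no other marked point, and its positive
end precedes its negative end on this line. For $\nu=2,3$, this is
Lemma~\ref{lem:segments}(1), while for $\nu=1$ it holds by the choice of the three rows.
Let $L$ be the set of indices $j$ that correspond to these lines under
Lemma~\ref{lem:lines}. For marked points $p,p'$, we then have $c_L(p,p')=1$ in exactly two
cases: when $p=p'$ is a vertex of $\Gamma$, and when $p$ and $p'$ are respectively the
negative and positive ends of an edge.

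Let $z\in\cK(E)$ be non-zero. Then $\Phi(z)$ has absolute value $z_i=z_{i'}>0$ at every
vertex of $\Gamma$. So \eqref{eq:q} gives
\[
  q_L(\Phi(z))=Vz_i^2-(V+1)z_i^2<0 .\qedhere
\]
\end{proof}

% ===========================================================
\section{Faces of Newton--Okounkov bodies}\label{sec:proofs}
% ===========================================================

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cK\subseteq\RR^{d+1}$ be the cone on $P\times\{1\}$ and let $h$ be the last
coordinate. Lemma~\ref{lem:encode} provides an integer $D$ and a braced admissible
$m\times e$ matrix $E$. Put $k_0=2me+1$ and suppose that $k\geq k_0$.

By Propositions~\ref{prop:hive} and~\ref{prop:face}, the composite
\[
  \cK\longrightarrow\cK(E)\stackrel{\Phi}{\longrightarrow}\RR^{\bS(k)}
\]
is a linear isomorphism onto a face of $\Cone(\bS(k))$. It is bijective on the lattice
points of the two cones, and hence on the lattice points of their linear spans. Let $F$ be
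the rank one slice of this face, which is a face of $\Delta(G_k)$. By \eqref{eq:rank}, the
function $\rk$ corresponds to $Dh$. So $P\times\{1\}$ is carried to the rank $D$ slice,
which is $DF$. This proves (1). Part (2) follows from Proposition~\ref{prop:braced} and
Corollary~\ref{cor:disjoint}.

For the last assertion, start from $\Gr(k_0,3k_0)$ and apply Lemma~\ref{lem:enlarge}
repeatedly. This preserves the face, its lattice, the rank and the values of $q_L$ on the
face, so Corollary~\ref{cor:disjoint} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:khov}]
For $N\geq1$, take variables $z_0,z_0',z_1,z_1',\dots,z_N$, in this order, subject to the
triangular equations
\[
  z_r'=z_r,\qquad z_{r+1}=z_r+z_r'\qquad(0\leq r<N),
\]
where the equation $z_0'=z_0$ is listed three times. The non-negative solutions form a
ray, whose primitive vector has $z_0=1$ and $z_N=2^N$. The matrix of this system has
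$O(N)$ non-zero entries. Hence $O(N)$ of the operations ($+$) and ($-$), from the proof of
Lemma~\ref{lem:encode}, turn it into a braced admissible $m\times e$ matrix $E$. Thus
$2me<c_0N^2$, for an absolute constant $c_0$.

Given a large $k$, put $N=\lfloor\sqrt{k/c_0}\rfloor$. By Propositions~\ref{prop:hive}
and~\ref{prop:face}, $\Phi(\cK(E))$ is an extremal ray of $\Cone(\bS(k))$. Its primitive
vector $\gamma$ has $\rk\gamma\geq2^N$, by \eqref{eq:rank}. So $\gamma/\rk\gamma$ is a
vertex of $\Delta(G_k)$, with denominator $\rk\gamma$. It lies outside
$\Delta_\rig(G_k)$, by Proposition~\ref{prop:braced} and Corollary~\ref{cor:disjoint}.
This proves (1). Part (2) follows, because the complement of $\Delta_\rig(G_k)$ is then a
non-empty open subset of the polytope $\Delta(G_k)$.

For (3), note that $\gamma\in\Mon(\bS(k))$, by Theorem~\ref{thm:hall}. Being primitive on
an extremal ray, $\gamma$ belongs to every generating set of this monoid. So every
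Khovanskii basis has an element with value $\gamma$, and its degree is $\rk\gamma$. On the
other hand, the normalised value of a product of cluster variables lies in
$\Delta_\rig(G_k)$, so its value is never a positive multiple of $\gamma$.
\end{proof}

\end{document}
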